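\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Dec}{Dec}

\title{Edge excess in noisy forests with applications to labeling graphs of bounded symmetric difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We study adjacency labels for graphs of symmetric difference at most $d$: graphs in which every induced subgraph has two vertices whose neighborhoods differ in at most $d$ places. Alecu, Alekseev, Atminas, Lozin and Zamaraev conjectured that for fixed $d$, labels of $O(\log n)$ bits suffice for such graphs on $n$ vertices. We disprove this conjecture and determine the optimal label length up to a factor of $O(\log\log n)$. For every fixed $d\geq 44$, labels of $\Omega(\log^2 n/\log\log n)$ bits are necessary. Labels of $O(d\log^2 n)$ bits always suffice, which improves the $O(\sqrt{dn}\log^3 n)$ bound of Bonnet, Duron, Sylvester and Zamaraev and answers their question about polylogarithmic labels. Our hard instances come from a forest with random edges added to it, in which the ancestors of any $k$ leaves have edge excess $O(k)$.
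\end{abstract}

\section{Introduction}

Symmetric difference is a graph parameter that extends degeneracy to dense graphs. Instead of a vertex with few neighbors, it asks for two vertices with almost the same neighbors. We start with the two definitions needed to state our problem.

\begin{definition}[Symmetric Difference]
A vertex \emph{distinguishes} two other vertices $u,v$ if it is adjacent to exactly one of them. The symmetric difference $\sd(G)$ of a graph $G$ is the least $d$ such that every induced subgraph $H$ with at least two vertices contains distinct vertices $u,v$ that are distinguished by at most $d$ vertices of $H$.
\end{definition}

\begin{definition}[Adjacency Labels]
An $\ell$-bit \emph{decoder} is a function $\Dec:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$. It \emph{represents} a graph $G=(V,E)$ if there is a labeling $\lambda:V\to\{0,1\}^\ell$ such that for all distinct $u,v\in V$,
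\begin{align*}
\Dec(\lambda(u),\lambda(v))=1 \iff uv\in E.
\end{align*}
A class of graphs has an \emph{implicit representation} if for every $n$, a single $O(\log n)$-bit decoder represents all its $n$-vertex members.
\end{definition}

A class with an implicit representation has $2^{O(n\log n)}$ members on $n$ vertices. Kannan, Naor and Rudich~\cite{KNR} asked whether the converse holds for classes closed under induced subgraphs. This became known as the Implicit Graph Conjecture, and Hatami and Hatami~\cite{HH} refuted it using a randomly chosen class.

Their argument leaves open which structural conditions do give short labels, and bounded symmetric difference has been a leading test case. Classes of bounded symmetric difference satisfy the counting condition~\cite{ACLZ}. They include the classes of bounded degeneracy, clique-width and twin-width, all of which have implicit representations (see~\cite{AAALZ}). Alecu, Alekseev, Atminas, Lozin and Zamaraev~\cite[Conjecture 2]{AAALZ} conjectured that every class of bounded symmetric difference has one too. Bonnet, Duron, Sylvester and Zamaraev~\cite{BDSZ} gave labels of $O(\sqrt{dn}\log^3 n)$ bits for symmetric difference $d$, and asked whether logarithmic or polylogarithmic labels exist.

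In this paper we show that polylogarithmic labels exist and logarithmic labels do not: the correct exponent of $\log n$ is $2$. Formal statements appear in Section~\ref{sec:results}.

For the lower bound we need a graph that is hard as a whole although each of its induced subgraphs has a simple spot. We obtain one from the approach that Mehta and Reichman~\cite{MR} used to bound the local treewidth of random graphs and noisy trees. They show, by a union bound over connected subgraphs, that every small piece of such a graph is a forest plus few excess edges. We apply this approach to a new kind of noisy forest. The proof has three steps:

\begin{enumerate}[noitemsep]
\item After some leaves are discarded, the ancestors of any $k$ leaves of our noisy forest have edge excess $O(k)$, regardless of the height of the forest.
\item Small edge excess implies bounded symmetric difference for the graph in which each leaf inherits the random edges of its ancestors.
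\item Labeling this graph is no easier than labeling a graph in which all the random edges leave a single level, and for that graph a counting bound applies.
\end{enumerate}

\section{Our results}\label{sec:results}
\subsection{Bounds on the label length}

Let $\ell_d(n)$ be the least $\ell$ for which some $\ell$-bit decoder represents every $n$-vertex graph $G$ with $\sd(G)\leq d$. Our main result is the following lower bound. It places no computational restriction on the decoder or on the labeling.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for all sufficiently large $n$ and all integers $d$ with $44\leq d\leq n^{1/200}$,
\begin{align*}
\ell_d(n)\geq \frac{c\,d\log^2 n}{\log d+\log\log n}.
\end{align*}
\end{theorem}

We complement it with a short argument in the other direction.

\begin{theorem}\label{thm:upper}
For all $d\geq1$ and $n\geq 2$,
\begin{align*}
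\ell_d(n)\leq O(d\log^2 n).
\end{align*}
The labels can be computed from the graph in polynomial time and decoded in time polynomial in their length.
\end{theorem}

The lower bound also applies to a more general parameter. A graph has \emph{functionality} at most $r$ if every nonempty induced subgraph has a vertex $u$ and a set $Q$ of at most $r$ other vertices such that the adjacency of each remaining vertex to $u$ is determined by its adjacencies to $Q$. Alecu, Atminas and Lozin~\cite{AAL} asked whether bounded functionality implies an implicit representation. If $u,v$ are distinguished by at most $d$ vertices, we can let $Q$ consist of $v$ and those vertices. Hence the functionality of $G$ is at most $\sd(G)+1$, and we get:

\begin{corollary}
For every fixed $d\geq44$ we have $\ell_d(n)=(\log n)^{2-o(1)}$. Neither the graphs of symmetric difference at most $44$ nor the graphs of functionality at most $45$ have an implicit representation.
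\end{corollary}

In particular, the Implicit Graph Conjecture fails for these two explicitly defined classes.

\subsection{Our techniques}

We take many copies of one tree and, for each level, identify the copies along independent random isomorphisms. Nodes of that level that are identified get joined to a common new vertex, called a hub. Using isomorphisms rather than independent random edges matters: two nodes can share a hub only if the same isomorphisms also identify their ancestors. Consequently, the coincidences along a long path can be charged to nodes near the top of that path.

It then suffices to bound the excess within one level. Here we follow the edge excess argument of~\cite{MR}. We enumerate connected sets through their spanning trees and show that many additional edges are unlikely. The few dense spots that do occur are deleted, as in Erd\H{o}s's construction of graphs of large girth and chromatic number~\cite{Erdos}.

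To prove hardness we regard the labels of the hubs as variables and the leaves as constraints. Each level of the forest acts as a random lift of the constraint system of the level above it. Since constraints far outnumber variables, a lift barely increases the fraction of constraints that can be satisfied. Making an instance locally sparse by random copying, without making it satisfiable, is an idea familiar from the sparse incomparability lemma (see Feder and Vardi~\cite{FV}). The systems we pass through need not correspond to graphs of small symmetric difference. This is why the argument can go beyond the counting bound for the class.

For the upper bound we eliminate near-twins one at a time, as in~\cite{ACLZ,BDSZ}. The additional observation is that either vertex of a pair may be eliminated, so the weighted union rule from the set union problem~\cite{Tarjan} keeps the resulting tree shallow.

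\subsection{Related work}

The closest work is~\cite{BDSZ}. Its labeling scheme applies to the larger family of graphs that admit just one elimination order of near-twins. For that family, which is not closed under induced subgraphs, the authors prove that $\Omega(\sqrt n)$ bits are needed. For bounded symmetric difference itself, we are not aware of an earlier polylogarithmic upper bound or superlogarithmic lower bound.

For every $\delta>0$, Hatami and Hatami~\cite{HH} construct a hereditary class with $2^{O(n\log n)}$ members on $n$ vertices that needs $n^{1/2-\delta}$ bits. Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii~\cite{BDSZZ} show that if such a class is closed under all subgraphs, the worst case is $\Theta(\log^2 n)$ bits. Both lower bounds use the sparsity of small subgraphs of random graphs. Both also keep only a small random sample from a much larger family, so they do not apply to a class fixed in advance. For \emph{distance} labels, a lower bound of $\Omega(\log^2 n)$ that accumulates over the levels of a tree is due to Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR}.

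Mehta and Reichman~\cite{MR} study trees in which every non-edge is added independently with probability $1/n$, and apply their bounds to stopping contagion. They do not consider labeling problems. We use their method but none of their theorems, since our noise is correlated across the forest. Our model is closer to the random lifts of Amit and Linial~\cite{AL}.

\subsection{Future directions}

For fixed $d\geq44$ our bounds differ by a factor of order $\log\log n$, and we do not know which one is tight. We have not optimized the constant $44$, and it would be interesting to find the least $d$ for which implicit representations fail. Theorem~\ref{thm:upper} relies on the symmetry between two near-twins, so it does not decide whether bounded functionality gives polylogarithmic labels.

\subsection{Organization}

Section~\ref{sec:noisy} defines noisy forests and bounds their edge excess. Section~\ref{sec:lower} turns them into hard instances and proves Theorem~\ref{thm:lower}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and can be read on its own.

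\subsection{Preliminaries}

Logarithms are in base $2$, and $[m]=\{1,\dots,m\}$. The vertices of a rooted forest are called nodes. Roots are at level $0$, every node counts as its own ancestor, and $p(x)$ denotes the parent of $x$. Two distinct nodes with the same parent are siblings. We use two standard facts.

\begin{lemma}\label{lem:connected}
In a graph of maximum degree at most $\Delta\geq 1$, a given vertex lies in at most $(4\Delta)^{s}$ connected sets of $s$ vertices.
\end{lemma}
\begin{proof}
Such a set has a spanning tree rooted at the given vertex. There are at most $4^{s}$ ordered rooted trees with $s$ nodes, and each can be embedded in at most $\Delta^{s-1}$ ways once its root is placed.
\end{proof}

\begin{lemma}[see~\cite{McD}]\label{lem:azuma}
Let $f$ be a real function of independent uniformly random permutations of sets whose sizes sum to $m$. Suppose that swapping two values of one permutation changes $f$ by at most $2$. Then for all $t>0$,
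\begin{align*}
\Pr[f\geq \mathbb{E}f+t]\leq\exp\left(-\frac{t^2}{8m}\right).
\end{align*}
\end{lemma}
\begin{proof}
Expose the $m$ values one at a time. The completions of two different choices for the next value are in bijection through a swap. So the Doob martingale of $f$ has differences bounded by $2$, and Azuma's inequality applies.
\end{proof}

\section{Edge excess of noisy forests}\label{sec:noisy}

Throughout this section $q,h,D,B,M$ are positive integers, $N=qh$, and
\begin{align}\label{eq:B}
M\geq B\geq 64(ND)^4.
\end{align}
The case $q=1$ is enough to disprove the conjecture. Larger $q$ gives the dependence on $d$.

\subsection{The model}

Let $T$ be the tree of height $h$ whose root has $M$ children and whose other internal nodes have $B$ children each. We write its nodes as strings. The root is the empty string, and level $i\geq1$ is $T_i=[M]\times[B]^{i-1}$. Let $F$ be a forest of $D$ disjoint copies of $T$, with levels $F_0,\dots,F_h$, and let $c(x)$ be the last letter of a non-root node $x$ of $F$. Fix a set $J$ of $N$ \emph{types}. Each type $j$ has a \emph{depth} $\delta(j)\in[h]$, and there are $q$ types of each depth.

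\begin{definition}[Noisy Forest]
For every internal node $p$ of $F$ and every type $j$, choose independently a uniformly random permutation $\pi_{p,j}$ of the last letters of the children of $p$. For a non-root node $x$ put $\xi_j(x)=\pi_{p(x),j}(c(x))$. Define $\phi_j:F\to T$ by sending the roots to the empty string and letting $\phi_j(x)$ be $\phi_j(p(x))$ followed by the letter $\xi_j(x)$.

A \emph{hub} is a pair $(j,t)$ with $j\in J$ and $t\in T_{\delta(j)}$. The noisy forest is obtained from $F$ by adding the hubs as new vertices and joining, for every type $j$, each $x\in F_{\delta(j)}$ to the hub $(j,\phi_j(x))$.
\end{definition}

Each $\phi_j$ maps each tree of $F$ isomorphically onto $T$. For non-root nodes $x,y$ we have
\begin{align}\label{eq:lift}
\phi_j(x)=\phi_j(y)\iff \phi_j(p(x))=\phi_j(p(y))\ \text{ and }\ \xi_j(x)=\xi_j(y).
\end{align}
The \emph{excess of type $j$} of a set $X\subseteq F_i$ is
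\begin{align*}
\ex_j(X)=|X|-|\phi_j(X)|.
\end{align*}
In any ordering of $X$, this is the number of nodes that have the same image under $\phi_j$ as an earlier node. In particular $\ex_j$ is monotone under inclusion. When $i=\delta(j)$, it is the number of edges that must be removed so that every hub of type $j$ keeps at most one neighbor in $X$.

\subsection{Excess within one level}

We first describe the dense spots that we will avoid.

\begin{definition}[Knot]
Let $C\subseteq F_i$ be nonempty, where $i\geq1$. Let $R$ be a set of $2|C|$ triples $(x,y,j)\in C\times C\times J$, each viewed as an arc of type $j$ with tail $x$ and head $y$. The pair $(C,R)$ is a \emph{knot} if:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item the directed multigraph $(C,R)$ is weakly connected and has no directed cycles or loops;
\item arcs with the same tail have different types;
\item no tail of an arc has a sibling in $C$;
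\item $\phi_j(x)=\phi_j(y)$ for every $(x,y,j)\in R$.
\end{enumerate}
A node is \emph{bad} if it belongs to a knot. A leaf of $F$ is \emph{good} if none of its ancestors is bad.
\end{definition}

\begin{lemma}\label{lem:good}
With probability at least $1/2$, at least half of the leaves of $F$ are good.
\end{lemma}
\begin{proof}
Fix $v\in F_i$ with $i\geq1$, and let $b\in\{M,B\}$ be the number of children of a node of $F_{i-1}$. Condition on the permutations at all nodes of level less than $i-1$. This fixes every $\phi_j$ on $F_{i-1}$. Call $(C,R)$ a \emph{candidate} if $|R|=2|C|$, conditions (a)--(c) hold, and $\phi_j(p(x))=\phi_j(p(y))$ for every $(x,y,j)\in R$. By~\eqref{eq:lift}, every knot is a candidate.

We count the candidates with $v\in C$ and $|C|=s$. Consider the graph on $F_i$ in which two nodes are adjacent if their parents have the same image under some $\phi_j$. Its maximum degree is at most $NDb$, and $C$ is connected in it. Lemma~\ref{lem:connected} leaves at most $(4NDb)^s$ choices for $C$.

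Given $C$, an arc $(x,y,j)$ is determined by $y$, $j$ and the tree of $F$ that contains $x$. Indeed, $p(x)$ is the unique node of that tree with image $\phi_j(p(y))$, and by (c) it has only one child in $C$. The number of choices for $R$ is therefore at most
\begin{align*}
\binom{sND}{2s}\leq\left(\frac{eND}{2}\right)^{2s}.
\end{align*}

A candidate is a knot exactly when $\xi_j(x)=\xi_j(y)$ for all of its arcs. By (a) we can order $C$ so that every arc points to an earlier node. Go through $C$ in this order, exposing all permutations at the parent of the current node. When we reach a tail $x$, the letters of the heads of its arcs are already known, while by (c) the permutations at $p(x)$ are not. By (b), the arcs leaving $x$ involve different permutations, so they succeed independently with probability $1/b$ each. Thus the candidate is a knot with probability $b^{-2s}$.

Using $b\geq B\geq 64h(ND)^3$, the probability that $v$ is bad is at most
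\begin{align*}
\sum_{s\geq1}(4NDb)^s\left(\frac{eND}{2}\right)^{2s}b^{-2s}
=\sum_{s\geq1}\left(\frac{e^2(ND)^3}{b}\right)^s
\leq\sum_{s\geq1}(8h)^{-s}\leq\frac1{4h}.
\end{align*}
A leaf has $h$ non-root ancestors, so it fails to be good with probability at most $1/4$. Markov's inequality finishes the proof.
\end{proof}

The rest of this section is deterministic.

\begin{lemma}\label{lem:level}
Let $X\subseteq C\subseteq F_i$ with $i\geq1$. Suppose that $C$ contains no bad node and that no node of $C\setminus X$ has a sibling in $C$. Then
\begin{align*}
\sum_{j\in J}\bigl(\ex_j(C)-\ex_j(X)\bigr)\leq2|C|.
\end{align*}
\end{lemma}
\begin{proof}
Order $C$ with the nodes of $X$ first. For every type $j$ and every $x\in C\setminus X$ that has the same image under $\phi_j$ as some earlier node, draw one arc of type $j$ from $x$ to such a node. The number of arcs equals the sum in the statement. If it exceeds $2|C|$, some weak component $C'$ has more than $2|C'|$ arcs. Keep exactly $2|C'|$ of them, including a spanning tree of $C'$. The result is a knot, contrary to the assumption that $C$ has no bad node.
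\end{proof}

\subsection{Excess over all levels}

Let $S$ be a set of $k\geq1$ leaves of $F$. Let $A$ be the forest formed by their ancestors, and put $A_i=A\cap F_i$. Call a node of $A$ \emph{fresh} if it is a root or has a sibling in $A$. From each fresh node, descend in $A$ as long as the current node has exactly one child in $A$. This partitions $A$ into paths, which we call \emph{segments}. Each segment ends in a leaf or in a node with at least two children in $A$, and there are fewer than $k$ nodes of the latter kind. So there are fewer than $2k$ segments, and fewer than $2k$ fresh nodes.

The forest $A$ may have about $kh$ nodes. Nevertheless, we can now prove that its excess does not grow with $h$:

\begin{theorem}\label{thm:excess}
If all $k$ leaves of $S$ are good, then
\begin{align*}
\sum_{j\in J}\ex_j(A_{\delta(j)})\leq(2q+8)k.
\end{align*}
\end{theorem}
\begin{proof}
Let $X_i$ be the set of fresh nodes in $A_i$. For $0\leq i<h$, let $P_i$ consist of the nodes of $A_i$ that are fresh or have at least two children in $A$. Let $C_{i+1}$ be the set of their children in $A$. Then $X_i\subseteq P_i$ and $X_{i+1}\subseteq C_{i+1}$. Every node of $C_{i+1}\setminus X_{i+1}$ is the only child in $A$ of a fresh node. It follows that Lemma~\ref{lem:level} applies to $X_{i+1}\subseteq C_{i+1}$, and that $|C_{i+1}|\leq|X_{i+1}|+|X_i|$. Hence
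\begin{align}\label{eq:sum}
\sum_{j\in J}\sum_{i=1}^h\bigl(\ex_j(C_i)-\ex_j(X_i)\bigr)\leq2\sum_{i=1}^h|C_i|\leq8k.
\end{align}

Fix a type $j$. We claim that for $0\leq i<h$,
\begin{align}\label{eq:step}
\ex_j(A_{i+1})-\ex_j(C_{i+1})\leq\ex_j(A_i)-\ex_j(P_i).
\end{align}
Every node of $A_i\setminus P_i$ has exactly one child in $A$, so $|A_{i+1}|-|C_{i+1}|=|A_i|-|P_i|$. The claim is therefore equivalent to
\begin{align*}
|\phi_j(A_{i+1})\setminus\phi_j(C_{i+1})|\geq|\phi_j(A_i)\setminus\phi_j(P_i)|.
\end{align*}
Each $t\in\phi_j(A_i)\setminus\phi_j(P_i)$ has a child in $\phi_j(A_{i+1})$. That child is not in $\phi_j(C_{i+1})$, because all nodes of $\phi_j(C_{i+1})$ have their parents in $\phi_j(P_i)$. Distinct nodes $t$ give distinct children, which proves~\eqref{eq:step}.

Now put $r_i=\ex_j(A_i)-\ex_j(X_i)$. Roots are fresh, so $r_0=0$. From~\eqref{eq:step} and $\ex_j(P_i)\geq\ex_j(X_i)$ we get
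\begin{align*}
r_{i+1}\leq r_i+\ex_j(C_{i+1})-\ex_j(X_{i+1}).
\end{align*}
The added terms are nonnegative and $\ex_j(X_{\delta(j)})\leq|X_{\delta(j)}|$, so
\begin{align*}
\ex_j(A_{\delta(j)})\leq|X_{\delta(j)}|+\sum_{i=1}^h\bigl(\ex_j(C_i)-\ex_j(X_i)\bigr).
\end{align*}
Sum this over all types. There are $q$ types of each depth, so the first terms contribute at most $2qk$. By~\eqref{eq:sum}, the others contribute at most $8k$.
\end{proof}

\section{Lower bound for graphs of bounded symmetric difference}\label{sec:lower}

We keep the notation of Section~\ref{sec:noisy} and assumption~\eqref{eq:B}. Let $G$ be the bipartite graph whose vertices are the good leaves and the hubs, where a leaf is adjacent to a hub if one of its ancestors is joined to that hub in the noisy forest. Each good leaf has exactly one neighbor of each type. We show that $G$ always has small symmetric difference, and that a given decoder with short labels fails on $G$ with positive probability.

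\subsection{From excess to symmetric difference}

The final averaging step in the next proof is the one used in~\cite{AAALZ} for graphs of bounded contiguity.

\begin{theorem}\label{thm:sd}
For every choice of the permutations, $\sd(G)\leq8q+36$.
\end{theorem}
\begin{proof}
Let $H$ be an induced subgraph of $G$ with at least two vertices, formed by a set $S$ of $k$ good leaves and a set $Z$ of hubs. If $k\leq1$, then either $H$ has exactly two vertices, or it has two hubs and at most one vertex distinguishes them. So assume $k\geq2$. We may also assume that no two hubs in $Z$ have the same neighborhood in $H$, since no vertex distinguishes such a pair.

Let $A$ be the forest of ancestors of $S$. For a hub $z$, let $a(z)$ be the number of nodes of $A$ joined to $z$ in the noisy forest. Summing $\max\{a(z)-1,0\}$ over all hubs of type $j$ gives $\ex_j(A_{\delta(j)})$. Since $a\leq2(a-1)$ for $a\geq2$, Theorem~\ref{thm:excess} yields
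\begin{align*}
\sum_{z\in Z:\ a(z)\geq2}a(z)\leq(4q+16)k.
\end{align*}
If $a(z)=1$, the neighborhood of $z$ in $H$ is the set of leaves of $S$ below one node of $A$. This set depends only on the segment containing that node, so $Z$ has at most $2k$ such hubs. Altogether
\begin{align*}
\sum_{z\in Z}a(z)\leq(4q+18)k.
\end{align*}

List $S$ as $u_1,\dots,u_k$ in depth-first order and put $u_{k+1}=u_1$. The neighborhood of a hub $z$ is a union of $a(z)$ intervals of this list. So $z$ distinguishes $u_m$ from $u_{m+1}$ for at most $2a(z)$ indices $m\in[k]$. No leaf distinguishes two leaves. By averaging, some pair $u_m,u_{m+1}$ is distinguished by at most $8q+36$ vertices of $H$.
\end{proof}

\subsection{Random lifts do not help the decoder}

Fix an $\ell$-bit decoder $\Dec$, with $\ell\geq1$, before the permutations are drawn. For each level $i\in[h]$ we define a system of constraints, in which the types of depth greater than $i$ are cut off at level $i$. Its variables are
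\begin{align*}
W_i=\{(j,t): j\in J,\ t\in T_{\min\{i,\delta(j)\}}\}.
\end{align*}
Thus $|W_i|\leq N|T_i|$, and $W_h$ is the set of hubs. For $x\in F_i$, let $\sigma_j(x)$ be the prefix of $\phi_j(x)$ of length $\min\{i,\delta(j)\}$. For a nonempty string $t$ and $y\in[M]$, let $t[y]$ be the string obtained by replacing the first letter of $t$ with $y$.

\begin{definition}[Value]
An assignment $Y:W_i\to\{0,1\}^\ell$ \emph{serves} a node $x\in F_i$ if there is a label $\alpha\in\{0,1\}^\ell$ such that for all $j\in J$ and $y\in[M]$,
\begin{align}\label{eq:serve}
\Dec\bigl(\alpha,Y(j,\sigma_j(x)[y])\bigr)=1\iff y\text{ is the first letter of }\sigma_j(x).
\end{align}
The \emph{value} $v_i$ is the largest fraction of $F_i$ served by a single assignment. We also set $v_0=2^\ell/M^N$.
\end{definition}

\begin{lemma}\label{lem:complete}
If $\Dec$ represents $G$, then $v_h$ is at least the fraction of leaves that are good.
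\end{lemma}
\begin{proof}
Take a labeling $\lambda$ of $G$ that $\Dec$ decodes correctly, and let $Y$ be its restriction to the hubs. The only neighbor of type $j$ of a good leaf $x$ is $(j,\sigma_j(x))$. So~\eqref{eq:serve} holds with $\alpha=\lambda(x)$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose $D\geq1024N^4\ell$. Then with probability at least $3/4$,
\begin{align*}
v_h\leq\frac{2^\ell}{M^N}+\frac18.
\end{align*}
\end{lemma}
\begin{proof}
It suffices to show that for each $i\in[h]$,
\begin{align}\label{eq:value}
\Pr\left[v_i>v_{i-1}+\frac1{8h}\right]\leq\frac1{4h}.
\end{align}
Condition on the permutations at all nodes of level less than $i-1$. This fixes $v_{i-1}$. Fix an assignment $Y$ on $W_i$, and let $f$ be the number of nodes of $F_i$ that it serves. Whether $Y$ serves a given node $x$ now depends only on the vector $\xi(x)=(\xi_j(x))_{j\in J}$. This vector is uniform in $[M]^J$ if $i=1$, and uniform in $[B]^J$ if $i\geq2$. We claim that
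\begin{align}\label{eq:mean}
\mathbb{E}f\leq v_{i-1}|F_i|.
\end{align}

Suppose first that $i=1$. Then~\eqref{eq:serve} says that $\Dec(\alpha,Y(j,y))=1$ exactly when $y=\xi_j(x)$. Each label $\alpha$ satisfies this for at most one vector $\xi(x)$. So $x$ is served with probability at most $2^\ell/M^N=v_0$.

Now suppose that $i\geq2$. For $s\in[B]^J$, define an assignment $Y^s$ on $W_{i-1}$ by
\begin{align*}
Y^s(j,t)=
\begin{cases}
Y(j,ts_j)&\text{if }\delta(j)\geq i,\\
Y(j,t)&\text{if }\delta(j)<i,
\end{cases}
\end{align*}
where $ts_j$ is $t$ followed by the letter $s_j$. For nonempty strings, appending a letter commutes with replacing the first letter. Therefore, when $\xi(x)=s$, the assignment $Y$ serves $x$ if and only if $Y^s$ serves $p(x)$. By linearity of expectation, $\mathbb{E}f$ equals $B$ times the average over $s$ of the number of nodes of $F_{i-1}$ served by $Y^s$. Each of these numbers is at most $v_{i-1}|F_{i-1}|$, which proves~\eqref{eq:mean}.

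The quantity $f$ is a function of the permutations at the nodes of $F_{i-1}$, whose sizes sum to $N|F_i|$. A swap in one of them changes $\xi(x)$ for only two nodes $x$. Lemma~\ref{lem:azuma}, together with $|F_i|=D|T_i|$ and $h\leq N$, gives
\begin{align*}
\Pr\left[f>\Bigl(v_{i-1}+\frac1{8h}\Bigr)|F_i|\right]
\leq\exp\left(-\frac{D|T_i|}{512h^2N}\right)\leq\exp\bigl(-2N\ell|T_i|\bigr).
\end{align*}
There are at most $2^{N\ell|T_i|}$ assignments $Y$. By a union bound and $|T_i|\geq M\geq4$, the probability in~\eqref{eq:value} is at most $\exp(-N\ell|T_i|)\leq e^{-4h}\leq1/(4h)$.
\end{proof}

\subsection{Choosing the parameters}

We can now prove Theorem~\ref{thm:lower}.

\begin{proof}
Let $q=\lfloor(d-36)/8\rfloor$, so that $8q+36\leq d\leq51q$. Put $K=q\lceil\log n\rceil$ and
\begin{align*}
D=1024K^6,\qquad B=64(KD)^4,\qquad h=\left\lfloor\frac{\log n}{4\log B}\right\rfloor,\qquad M=B^h.
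\end{align*}
We have $\log B=46+28\log K$. Since $d\leq n^{1/200}$, this is at most $\frac14\log n$ for large $n$. Hence $h\geq1$, and so
\begin{align*}
h\geq\frac{\log n}{8\log B}\qquad\text{and}\qquad\frac{\log n}{8}\leq\log M\leq\frac{\log n}{4}.
\end{align*}
Also $N=qh\leq K$, so~\eqref{eq:B} holds. Let $\ell=\lfloor N\log M\rfloor-2$. Then $1\leq\ell\leq K^2$, so $D\geq1024N^4\ell$, and $2^\ell/M^N\leq1/4$.

Consider any $\ell$-bit decoder. By Lemmas~\ref{lem:good} and~\ref{lem:sound}, there is a choice of the permutations for which at least half of the leaves are good and $v_h\leq3/8$. By Lemma~\ref{lem:complete}, the decoder does not represent the resulting graph $G$. By Theorem~\ref{thm:sd}, $\sd(G)\leq d$.

The graph $G$ has at most $(D+N)MB^{h-1}\leq M^2\leq n$ vertices. Add isolated vertices until it has exactly $n$. The decoder still does not represent it. Its symmetric difference is still at most $d$, because isolated vertices distinguish no pair and an induced subgraph with at most one vertex of $G$ has no edges. Since shorter labels can be padded to $\ell$ bits, we conclude that
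\begin{align*}
\ell_d(n)>\ell\geq\frac{q\log^2n}{64\log B}-3.
\end{align*}
The Theorem follows from $q\geq d/51$ and $\log B=O(\log d+\log\log n)$.
\end{proof}

The analysis is tight for these graphs up to a constant factor, since each leaf can list its $N$ neighbors using $O(N\log n)=O(N\log M)$ bits.

\section{Labeling algorithm for graphs of bounded symmetric difference}\label{sec:upper}

In this section $G=(V,E)$ is any $n$-vertex graph with $\sd(G)\leq d$. Start with $U=V$ and give every vertex weight $1$. While $|U|\geq2$, do the following.

\begin{enumerate}[noitemsep]
\item Find distinct $x,y\in U$ that are distinguished by at most $d$ vertices of $U$. Name them so that the weight of $x$ is at most the weight of $y$.
\item Set $\rho(x)=y$, and let $L(x)$ be the set of vertices of $U\setminus\{x,y\}$ that distinguish $x$ and $y$.
\item Add the weight of $x$ to the weight of $y$, and remove $x$ from $U$.
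\end{enumerate}

The first step is always possible because $G[U]$ is an induced subgraph of $G$. It takes polynomial time by trying all pairs. Number the vertices $1,\dots,n$ in order of removal, with $n$ the vertex that remains. Then $\rho(x)>x$ for all $x<n$.

\begin{lemma}\label{lem:chain}
For every vertex $x$, the sequence $x,\rho(x),\rho(\rho(x)),\dots,n$ has at most $\log n+1$ terms.
\end{lemma}
\begin{proof}
Weights never decrease, and the weight of a vertex does not change after its removal. So the final weight of $\rho(x)$ is at least twice the final weight of $x$. All weights lie between $1$ and $n$.
\end{proof}

We can now prove Theorem~\ref{thm:upper}.

\begin{proof}
The \emph{record} of a vertex $x<n$ consists of $x$, $\rho(x)$, the set $L(x)$, and one bit telling whether $x$ is adjacent to $\rho(x)$. The record of $n$ is just its number. The label of $x$ lists the records of the vertices in the sequence of Lemma~\ref{lem:chain}. A record takes $O(d\log n)$ bits, so a label takes $O(d\log^2n)$ bits.

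Suppose the decoder holds the labels of two vertices $x<y$. If $y=\rho(x)$, the answer is the bit in the record of $x$. Otherwise $y$ belonged to $U\setminus\{x,\rho(x)\}$ when $x$ was removed. In that case the adjacency of $y$ to $x$ differs from its adjacency to $\rho(x)$ exactly when $y\in L(x)$. The label of $\rho(x)$ is obtained by dropping the first record from the label of $x$, so the decoder can continue with the distinct vertices $\rho(x)$ and $y$, again treating the smaller one first. Each step uses up one record, and the process ends after $O(\log n)$ steps.
\end{proof}

\end{document}
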